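\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\Ztr}{Z^{\mathrm{tr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{The Phase Transition of Quenched Self-Avoiding Walks\\ on the UIPQ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-avoiding walks on a fixed sample of the Uniform Infinite Planar Quadrangulation (UIPQ). We prove that the number $c_n$ of $n$-step walks from the origin satisfies $c_n^{1/n}\to\mu$ almost surely, for a constant $\mu>1$, and that a sharp phase transition takes place at fugacity $1/\mu$. Below it, the walk confined to a ball has a tight length. Above it, the walk visits a positive proportion of the vertices and is space-filling. The same constant governs uniform finite quadrangulations. The classical proofs on $\mathbb{Z}^2$ use translations and reflections of the lattice; we replace them by a pinching operation on the map and by detours along a geodesic at many scales.
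\end{abstract}

\section*{Introduction}

A self-avoiding walk (SAW) can be placed on a random planar map in two ways. In the \emph{annealed} model the map and the walk are sampled together. This model is exactly solvable \cite{DK88}. Its local limit was studied by Caraceni and Curien \cite{CC}, and Gwynne and Miller \cite{GM21} identified its scaling limit as $\mathrm{SLE}_{8/3}$ on a $\sqrt{8/3}$-Liouville quantum gravity surface. In the \emph{quenched} model the map is sampled first, and the walk has to adapt to it. No exact enumeration is then available. Moreover, by \cite{CC}, the map of the two-sided annealed model is singular with respect to the uniform one. This paper is about the quenched model. \medskip

\textsc{Connective constants.} Let $\Q_\infty$ be the UIPQ \cite{Kri05}, with origin $\rho$, and let $c_n$ be the number of SAWs of length $n$ started at $\rho$. Walks are sequences of edges, so parallel edges give different walks. Caraceni and Curien define the quenched connective constant as an \emph{upper} growth rate, $\limsup c_n^{1/n}$, and show that it is deterministic and at most the annealed value $9/2$.\footnote{In \cite{CC} the first step is the root edge. We leave it free, because the root edge may lead into a dead end.} Lacoin \cite{Lac14} likewise uses an upper limit on percolation clusters; see also \cite{CS16}.

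On $\mathbb{Z}^2$ much more is true. The limit exists by submultiplicativity \cite{Ham57}, and polygons have the same growth rate as walks \cite{Ham61,HW62}. Building on this, Duminil-Copin, Kozma and Yadin \cite{DKY14} proved that the walk becomes space-filling as soon as its fugacity exceeds the inverse of the connective constant. All these arguments move pieces of walks by symmetries of the lattice, and a sample of the UIPQ has no symmetry. A priori, the upper limit could be due to exceptional regions met at sparse scales, or to walks that follow a few special directions and cannot turn back. It would then say nothing about the bulk of the map. \medskip

\textsc{Results.} We show that this does not happen.

\begin{theorem}[The connective constant is a limit]\label{thm:limit}
There is a constant $\mu\in(1,9/2]$ such that $c_n^{1/n}\to\mu$ almost surely. For every $a>\mu$, the probability $\P(c_n>a^n)$ decays faster than any power of $n$.
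\end{theorem}

\noindent\textbf{Notation:} We write $d$ for the graph distance, $B(v,r)$ for the set of vertices within distance $r$ of $v$, and $|\gamma|$ for the number of edges of a path or cycle. As in \cite{CC}, $X_n\succeq f(n)$ means that $\lim_{\delta\to0}\limsup_n\P(X_n<\delta f(n))=0$, and $X_n\approx f(n)$ means that in addition $X_n/f(n)$ is tight. For instance $\#B(\rho,R)\approx R^4$. \medskip

Fix a fugacity $x>0$. Given $\Q_\infty$, let $\gamma_R$ be a SAW of arbitrary length, started at $\rho$ and contained in $B(\rho,R)$, chosen with probability proportional to $x^{|\gamma_R|}$.

\begin{theorem}[Sharp transition to a dense phase]\label{thm:dense}
If $x<1/\mu$, the lengths $(|\gamma_R|)_{R\geq1}$ are tight. If $x>1/\mu$, then
\[
|\gamma_R|\approx R^4\qquad\text{and}\qquad \frac1R\max_{v\in B(\rho,R)}d(v,\gamma_R)\xrightarrow[R\to\infty]{(\P)}0 .
\]
\end{theorem}

There is therefore no intermediate phase. The threshold is the same on finite maps.

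\begin{cor}[Finite quadrangulations]\label{cor:finite}
Let $\Q_n$ be a uniform rooted quadrangulation with $n$ faces. Given $\Q_n$, choose $\gamma$ among all its SAWs with probability proportional to $x^{|\gamma|}$. If $x<1/\mu$, then $\P(|\gamma|\geq n^\eps)\to0$ for every $\eps>0$. If $x>1/\mu$, then $|\gamma|\approx n$.
\end{cor}

\textsc{Techniques.} We \emph{define} $\mu$ as the largest growth rate that occurs with polynomial probability. The upper bounds are then immediate, and the task is to show that every rate $a<\mu$ can be achieved throughout a typical map.

We first use an entropy argument and the decoupling of concentric annuli to find, with probability bounded below, a vertex through which pass about $a^k$ walks of length $k$. We then resample the map outside a hull around this vertex, so as to \emph{pinch} the boundary of the hull. This brings the two ends of the walks close together and costs only a constant factor in probability. It produces pockets in which a walk gains far more than it pays to enter and leave. Such pockets are rare at any given scale, but they occur at infinitely many scales, so a geodesic can be replaced almost entirely by detours through them. This gives Theorem \ref{thm:limit}. For Theorem \ref{thm:dense} we assemble the detours into cycles, and merge the cycles hierarchically by Menger's theorem, with summable losses. \medskip

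\noindent\textbf{Remark:} Several tools are borrowed. The skeleton decomposition, and the zigzag cycle that we modify in Section \ref{sec:long}, are due to Krikun \cite{Kri05}. The skeleton was applied to first-passage percolation in \cite{CLG19,Leh22}, where weights are positive and self-avoidance plays no role. Definition \ref{def:hot} is a two-sided version of the flows that define the branching number of a tree \cite{Lyo90}. Iterating over annuli to beat a union bound is standard in Liouville quantum gravity, see e.g.\ \cite{GM20}. The greedy covering of Section \ref{sec:detour} comes from proofs of ergodic theorems \cite{Ste89}, and the partitions of Section \ref{sec:density} from \cite{MPX13}. Deducing space-filling from the insertion of a polygon into a hole is the strategy of \cite{DKY14}. We do not treat the case $x=1/\mu$, nor the question of \cite{CC} whether $\mu<9/2$.

\tableofcontents

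\section{The UIPQ and its skeleton}

The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ denotes equality up to such constants. Events indexed by $n$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(n^{-q})$ for every $q$. All cycles are simple.

\subsection{Volumes and small balls}

For a set $U$ of vertices, let $\vol U$ be the number of oriented edges with tail in $U$. Given an event $E$, let $N_E(r)$ count the oriented edges with tail in $B(\rho,r)$ at which the re-rooted map satisfies $E$. Since $\Q_\infty$ is a local limit of uniformly rooted maps, the mass transport principle gives
\begin{equation}\label{eq:mtp}
\E[N_E(r)]=\E[\mathbf 1_E\vol B(\rho,r)].
\end{equation}

\begin{lemma}\label{lem:vol}
For all $K,q\geq1$, the variables $r^{-4}\vol B(\rho,r)$ and $r^4/\min_{v\in B(\rho,Kr)}\vol B(v,r)$ are bounded in $L^q$ uniformly in $r\geq1$.
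\end{lemma}

\begin{proof}
We use the coding of $\Q_\infty$ by a tree whose labels are the distances to $\rho$ \cite{CD06,Men10}, as recalled in \cite[Section 2.3]{LGM10}. Put $w(l)=2-\frac4{(l+1)(l+2)}$. The labels $(X_k)$ of the spine form a birth and death chain on $\{1,2,\dots\}$, which moves from $l$ to $l\pm1$ with probability $\frac13\pm\frac4{3l}+O(l^{-2})$. In particular, from any starting point, the expected number of visits to $l$ is at most $Cl$. A spine vertex of label $l$ carries two independent trees with positive labels, each equal to $\mathfrak t$ with probability $12^{-|\mathfrak t|}/w(l)$. Let $N_r$ count the labels that are at most $r$. Edges of the map correspond to corners of the tree, so $\vol B(\rho,r)\leq4N_{r+2}$.

Write $Sf(l)=f(l-1)+f(l)+f(l+1)$. The series $G(l)=\sum_{\mathfrak t}12^{-|\mathfrak t|}z^{N_r(\mathfrak t)}$, over trees with positive labels and root label $l$, is the least nonnegative solution of $12G-G\,SG=12z^{\mathbf 1_{l\leq r}}$ with $G(0)=0$. The rational function $w$ solves $12w-w\,Sw=12$. Let $\psi(l)=\frac r2w'(l+r)$ and $u(l)=w(l+r)-w(l)$. By concavity $u\geq2\psi$. Differentiating the equation for $w$ at $l+r$, we find
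\[
12(w+\psi)-(w+\psi)S(w+\psi)=12+\psi\,Su+u\,S\psi-\psi\,S\psi\geq12+3\psi^2 .
\]
Since $\psi(l)\geq cr^{-2}$ for $l\leq r$, we get $G\leq w+\psi$ for $z=1+cr^{-4}$. By Jensen's inequality, $\E[z^{\alpha N_r}]\leq\E[\exp(2\alpha\sum_k\psi(X_k))]$ for $\alpha\leq1$. As $\sum_l l\psi(l)\leq C$, Khas'minskii's lemma bounds the right side uniformly in $r$ when $\alpha$ is small. This proves the first claim.

The label process $V$ of a uniform labelled tree with $n$ edges satisfies $\E|V_i-V_j|^{4q}\leq C_q|i-j|^q$ uniformly in $n$ \cite[Section 4]{LGMi12}. By Kolmogorov's criterion, $\E[\max_{i\leq m}|V_i|^{4q}]\leq C_qm^q$ for $q\geq2$. The first $m$ corners visit at least $m/2$ vertices, which in $\Q_n$ are within distance $3\max_{i\leq m}|V_i|+3$ of the origin. Letting $n\to\infty$ gives
\begin{equation}\label{eq:lowtail}
\P(\vol B(\rho,r)\leq\eps r^4)\leq C_q\eps^q\qquad(r,\eps>0).
\end{equation}
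Suppose that $\vol B(v,r)\leq\eps r^4$ for some $v\in B(\rho,Kr)$. Put $r_j=2^{-j}r$, and let $j$ be the last index such that $\vol B(v,r_j)\leq\eps2^{-5j}r^4$. Then $B(v,r_{j+1})$ has volume at least $\eps2^{-5j-5}r^4$, and each of its vertices $v'$ satisfies $\vol B(v',r_{j+1})\leq16\eps2^{-j}r_{j+1}^4$. By \eqref{eq:mtp}, \eqref{eq:lowtail} and the inequalities of Markov and Cauchy--Schwarz, this has probability at most $C_q\eps^{-1}2^{5j}(\eps2^{-j})^q$. Summing over $j$ proves the second claim.
\end{proof}

By \eqref{eq:mtp} and Lemma \ref{lem:vol}, a property that holds w.o.p.\ at the root holds w.o.p.\ everywhere in $B(\rho,Cn)$. In particular, for each $\eps>0$, w.o.p.
\begin{equation}\label{eq:regvol}
n^{-\eps}\leq s^{-4}\vol B(v,s)\leq n^{\eps}\qquad\text{for all }v\in B(\rho,4n)\text{ and }1\leq s\leq4n .
\end{equation}

\begin{lemma}\label{lem:nocut}
For every $\delta>0$ there is $\eps>0$ such that the following holds with probability at least $1-\delta$ for all large $r$. For each $w\in B(\rho,16r)$, all vertices at distance at least $r$ from $w$ lie in the infinite component of $\Q_\infty\setminus B(w,\eps r)$.
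\end{lemma}

\begin{proof}
By \cite{CLG14}, $(\Q_\infty,d/r)$ converges in the local Gromov--Hausdorff sense to the Brownian plane, a boundedly compact length space homeomorphic to $\mathbb R^2$. This space has no cut point. By compactness, there are random $\eps,K>0$ such that, for each $w$ within distance $17$ of the origin, any two points whose distances to $w$ lie in $[\frac12,2]$ are joined, inside the ball of radius $K$, by a path staying at distance $2\eps$ from $w$. Approximate these paths in $\Q_\infty$. For a small deterministic $\eps$, with probability at least $1-\delta$, all vertices at distance $r$ from $w$ then lie in one component of $\Q_\infty\setminus B(w,\eps r)$. Every farther vertex is joined to one of them by a geodesic towards $w$.
\end{proof}

\subsection{The skeleton decomposition}\label{sec:skeleton}

The facts in this subsection, up to \eqref{eq:perimeter}, are due to Krikun \cite{Kri05}. We use the form given by Le Gall and Leh\'ericy \cite[Section 2]{LGL19}.

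A \emph{truncated quadrangulation} of perimeter $p$ is a rooted map with a simple boundary of length $p$, whose boundary edges are incident to distinct triangles and whose other inner faces are quadrangles. The number of those with $n$ inner faces is equivalent to $\kappa_p12^nn^{-5/2}$, where $\kappa_p\asymp2^{-p}\sqrt p$. The weights $12^{-n}$ have a finite sum $\Ztr(p)$ and define the \emph{Boltzmann} law. The formula
\[
\theta(k)=6\cdot2^k\Ztr(k+1)\asymp(k+1)^{-5/2}
\]
defines a probability distribution of mean $1$. The \emph{lifetime} $\zeta$ of a Galton--Watson tree with offspring law $\theta$, that is, its first empty generation, satisfies
\[
\pi_h:=\P(\zeta\leq h)=1-\frac2{(h+1)(h+2)}.
\]

In each face of $\Q_\infty$ whose corners are at distances $r-1,r,r+1,r$ from $\rho$, draw the diagonal joining the two corners at distance $r$. These diagonals form an outermost simple cycle around $\rho$, which we call \emph{level} $r$. Its length is $P_r$. The part of the map on or inside it is the \emph{truncated hull} $H_r$, which contains $B(\rho,r)$. The part outside is an infinite truncated quadrangulation. If $\mathfrak h$ is a possible value of $H_r$, with perimeter $p$ and $|\mathfrak h|$ quadrangles, then
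\begin{equation}\label{eq:hulllaw}
\P(H_r=\mathfrak h)=\mathrm{const}\cdot12^{-|\mathfrak h|}\kappa_p .
\end{equation}
In a finite map the same construction applies, with any vertex at distance more than $r$ from the origin in the role of infinity. Diagonals are not edges of the quadrangulation, and our paths never use them.

Each edge $e=(v,v')$ of level $r$, with $v$ on the left, bounds a triangle whose third vertex $D(v)$ lies on level $r-1$. Thus \emph{both $v$ and $v'$ are adjacent to $D(v)$}. The \emph{children} of $e$ are the $k_e$ edges of level $r-1$ between $D(v)$ and $D(v')$. Together with the edges from $v'$ to $D(v)$ and to $D(v')$, they bound the \emph{slot} of $e$. Closing the slot by a triangle on the other side of $v'$ turns it into a truncated quadrangulation of perimeter $k_e+1$. Its boundary vertices are the vertices of level $r-1$ from $D(v)$ to $D(v')$, and $v'$ is one of its inner vertices.

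The annulus $\Ann(r,r+h)$ between levels $r$ and $r+h$ is thus coded by a forest of height $h$, rooted on level $r+h$, and by its slots. List the trees starting from a uniformly chosen one. Given $H_r$, with $P_r=p$, a forest with $q$ trees and with $p$ individuals in generation $h$ has probability
\begin{equation}\label{eq:forest}
\frac{\varphi(q)}{\varphi(p)}\prod_e\theta(k_e),\qquad\text{where }\varphi(p)=\frac{2^p\kappa_p}{p}\asymp p^{-1/2}
\end{equation}
and the product runs over generations $0,\dots,h-1$. Given the forest, the slots are independent and Boltzmann distributed. Moreover
\begin{equation}\label{eq:perimeter}
\P(P_r=p)\asymp r^{-3}\sqrt p\,\pi_r^{\,p}.
\end{equation}

Let $\GW_q$ be the law of $q$ independent Galton--Watson trees with Boltzmann slots. Since $\P(P_r=p)\varphi(q)/\varphi(p)$ is bounded, every set $\mathcal E$ of forests of height $h$ with slots satisfies
\begin{equation}\label{eq:transfer}
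\P\big(P_{r+h}=q\text{ and some cyclic shift of the forest of }\Ann(r,r+h)\text{ is in }\mathcal E\big)\leq Cq\,\GW_q(\mathcal E).
\end{equation}
By \eqref{eq:perimeter} and the Borel--Cantelli lemma, almost surely $P_r\to\infty$, and $P_r\leq r^3$ for large $r$.

The \emph{quarter-plane} is the map coded by an infinite sequence of independent Galton--Watson trees with Boltzmann slots. Its levels are indexed by their depth $k\geq0$, and the vertices of each level by $0,1,2,\dots$ from left to right. The layers between consecutive levels are i.i.d. The path $v,D(v),D^2(v),\dots$ is the \emph{ray} from $v$. Rays do not cross. The rays from two vertices of one level merge after a number of steps equal to the largest lifetime of the edges between them.

\section{Existence of the connective constant}

This section proves Theorem \ref{thm:limit}. We set
\[
\mu=\inf\{a>0:\ c_n\leq a^n\text{ w.o.p.}\}.
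\]
The second assertion of the theorem holds by definition, and it implies $\limsup c_n^{1/n}\leq\mu$ almost surely. By \cite{CC}, the expected number of SAWs of length $n$ that start with the root edge is $(9/2)^{n+o(n)}$. Markov's inequality and \eqref{eq:mtp} give $\mu\leq9/2$.

Let us check that $\mu>1$. By K\"onig's lemma there is an infinite geodesic $(v_r)_{r\geq0}$ from $\rho$ with $v_r$ on level $r$ and $D(v_{r+1})=v_r$ for $r\geq1$. If the edge on the left of $v_r$ has no child and a nonempty slot, then $v_r$ is joined to $v_{r-1}$ by two parallel edges. Under $\GW_q$, the slots of the last edges of successive generations are i.i.d.\ as long as the forest survives. By Chernoff's bound and \eqref{eq:transfer}, almost surely for large $r$, at least $cr$ of the steps between $v_r$ and $v_{2r}$ are doubled. Hence $\mu>1$.

From now on we fix $1<a<b<\mu$.

\begin{definition}
A \emph{bundle} is a nonempty set $\mathcal W$ of SAWs with the same endpoints and the same length $L$, or a nonempty set of cycles with the same length $L$. Its \emph{gain} is $\log\#\mathcal W-L\log a$.
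\end{definition}

Gains add up under self-avoiding concatenation, and a single edge has gain $-\log a$.

\subsection{Hot vertices}

We need families of walks that remain numerous however they are later cut.

\begin{definition}\label{def:hot}
A vertex $w$ is \emph{$r$-hot} if there is a measure $\lambda$ of mass at least $e^{-\sqrt r}$, on the SAWs in $B(w,r)$ that pass through $w$ and have both ends at distance $r$ from $w$, such that
\begin{equation}\label{eq:frostman}
\lambda(\gamma:\ \omega\text{ is a subpath of }\gamma)\leq b^{-|\omega|}
\end{equation}
for every oriented path $\omega$ through $w$ with $|\omega|\geq\sqrt r$.
\end{definition}

\begin{proposition}\label{prop:hot}
We have $\limsup_{r\to\infty}\P\big(B(\rho,16r)\text{ contains an $r$-hot vertex}\big)>0$.
\end{proposition}

The proof uses the following lemma, which we establish in Section \ref{sec:decoupling}.

\begin{lemma}[Decoupling of annuli]\label{lem:annuli}
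For each power of two $r$, let $X_r\geq1$ be a function of the unrooted annulus $\Ann(r,32r)$. Assume that $\E[X_r^q]\to1$ for every $q$. Then for every $\delta>0$, w.o.p.\ as $R\to\infty$,
\[
\prod_{R^{1/50}\leq r\leq R}X_r\leq R^\delta .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:hot}]
Let $X_r-1$ be the largest number of disjoint balls $B(w,r)$ whose centres are $r$-hot, lie outside $H_r$, and satisfy $4r<d(\rho,w)\leq16r$. These balls lie in $\Ann(r,32r)$, and $X_r$ is a function of this annulus. Write $X_r(v)$ for the same quantity with $v$ as origin.

Suppose that the proposition fails. Then $X_r\to1$ in probability, and all its moments are bounded by Lemma \ref{lem:vol}, so Lemma \ref{lem:annuli} applies. Let $R$ be the largest power of two not exceeding $n^{1/5}$. Then w.o.p.
\begin{equation}\label{eq:few}
\prod_{R^{1/50}\leq r\leq R}X_r(v)\leq R^{1/10}\qquad\text{for all }v\in B(\rho,n).
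\end{equation}
Put $\alpha=\frac12\log(\mu/b)$, $\eps=\alpha/200$ and $m=\lfloor n^{1/1000}\rfloor$. W.o.p., for $m\leq m'\leq2m$, at most $(\mu e^\eps)^{m'}$ SAWs of length $m'$ start from any given vertex of $B(\rho,n)$. On the other hand, $c_n\leq(\mu e^{-\eps})^n$ does not hold w.o.p. For arbitrarily large $n$ we can therefore fix a sample of $\Q_\infty$ with $c_n>(\mu e^{-\eps})^n$ that satisfies this bound on short walks, \eqref{eq:few}, and \eqref{eq:regvol} with exponent $1/1000$. We derive a contradiction. \medskip

\emph{Step 1: many hot vertices.} Let $\nu$ be the uniform law on the SAWs of length $n$ from $\rho$. Split the $n$ steps into consecutive blocks $J$ with $m\leq|J|\leq2m$. Let $I_J(\gamma)$ be minus the logarithm of the conditional probability of the steps of $\gamma$ in $J$ given its earlier steps. Then $\sum_JI_J=\log c_n$. Call a time $t$ \emph{regular} for $\gamma$ if, for each interval $[t_1,t_2]\subset[0,n]$ that contains $t$ and has length at least $R^{1/100}$,
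\[
\sum_{J\subset[t_1,t_2]}I_J\geq(t_2-t_1)\log b .
\]
Give each step of $J$ the deficit $\log\mu+2\eps-I_J/|J|$. By the bound on short walks, a given block has negative deficit with probability at most $e^{-\eps m}$. So with $\nu$-probability $1-o(1)$ all deficits are nonnegative. Their sum is at most $3\eps n$. By the Hardy--Littlewood maximal inequality, at most $12\eps n/\alpha=0.06\,n$ times then belong to an interval of average deficit larger than $\alpha$. Every other time is regular, because the sum in the last display is at least $(t_2-t_1-4m)\log\mu-\alpha(t_2-t_1)$ and $m=o(R^{1/100})$.

Call a pair $(t,w)$ \emph{heavy} if $\nu(t\text{ is regular},\gamma_t=w)\geq n^{-7}$. There are at most $n^6$ possible pairs. So with $\nu$-probability $1-o(1)$, the pair $(t,\gamma_t)$ is heavy for every regular $t$.

If $(t,w)$ is heavy and $n/4\leq t\leq3n/4$, then $w$ is $r$-hot for all $r\in[R^{1/50},R]$. Indeed $\#B(w,R)<n/4$, so the walk reaches distance $r$ from $w$ both before and after time $t$. Restrict $\nu$ to $\{t\text{ regular},\gamma_t=w\}$, and cut the walk at the nearest such time on each side of $t$. This defines $\lambda$. A path $\omega$ through $w$ determines the interval $[t_1,t_2]$ that it must occupy. Condition on the steps before the first block contained in this interval. The conditional probability that the blocks contained in it follow $\omega$ is $\exp(-\sum_JI_J)$, and $t$ can be regular only if this is at most $b^{-|\omega|}$. This proves \eqref{eq:frostman}.

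Fix one walk with both of the above typical properties. Some $R$ consecutive times of $[n/4,3n/4]$ include $R/2$ regular ones. Since the walk is self-avoiding, we obtain a set $\mathcal S$ of at least $R/2$ vertices, of diameter at most $R$, all of which are $r$-hot for every $r\in[R^{1/50},R]$. \medskip

\emph{Step 2: zooming in.} Choose a vertex $o$ outside the truncated hulls of radius $R$ centred at the points of $\mathcal S$. Let $r$ decrease through the powers of two in $[R^{1/50},R/8]$. At scale $r$ we hold a subset of $\mathcal S$ contained in a ball of radius $8r$, initially $\mathcal S$ itself. We split it into clumps: $z_i$ is a remaining point closest to $o$, and the $i$-th clump consists of the remaining points within distance $4r$ of $z_i$. Since $0.9\sum_i i^{-4}<1$, there is an index $i_r$ whose clump contains a proportion at least $0.9\,i_r^{-4}$ of the set. We keep this clump and pass to $r/2$.

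The last clump has $O(R^{0.085})$ points by \eqref{eq:regvol}. As $0.9^{\log_2R}\geq R^{-0.16}$, we obtain $\prod_ri_r^4\geq R^{1/2}$. Let $v$ belong to the last clump. At scale $r$, the points $z_j$ with $j<i_r$ are at mutual distances larger than $4r$. They satisfy $4r<d(v,z_j)\leq16r$ and $d(z_j,o)\leq d(v,o)$. None of them lies in the truncated hull of radius $r$ around $v$. Otherwise a geodesic from $z_j$ to $o$ would meet $B(v,r)$, which would give
\[
d(z_j,o)\geq d(z_j,v)+d(v,o)-2r>d(v,o).
\]
Hence $X_r(v)\geq i_r$, so $\prod_rX_r(v)\geq R^{1/8}$. This contradicts \eqref{eq:few}.
\end{proof}

\subsection{Pinching a hull}

Call a truncated quadrangulation \emph{$G$-rich} if two distinct boundary vertices are joined by a bundle of gain at least $G$ whose paths use no boundary edge and no other boundary vertex. A slot of perimeter $T^2$ typically has diameter of order $T$. The next result says that a positive fraction of these slots offer a gain much larger than $T$.

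\begin{proposition}[Rich slots]\label{prop:rich}
For every $M$ there are $c_M>0$ and infinitely many integers $T$ such that, with probability at least $c_MT^{-3}$, a given edge of the quarter-plane has at most $T^2$ children and an $MT$-rich slot.
\end{proposition}

\begin{proof}
Let $r\to\infty$ along a sequence on which the probability in Proposition \ref{prop:hot} is bounded below. \medskip

\emph{Step 1: a hull crossed by many walks.} Let $\mathfrak B_s^\bullet$ be the standard hull of \cite{CC}: the union of the faces having a vertex in $B(\rho,s)$, with the finite holes filled in. Its boundary is a cycle of edges, at distance more than $s$ from $\rho$. Its perimeter is $\approx s^2$ and its number of faces is $\approx s^4$ \cite{CLG17}. If $\mathfrak a$ is a possible value, with perimeter $2p$ and $|\mathfrak a|$ faces, then $\P(\mathfrak B_s^\bullet=\mathfrak a)=12^{-|\mathfrak a|}C_p/C_1$. Here $C_p\asymp p^3Z(p)$, where $Z(p)$ is the total weight $\sum12^{-|\mathfrak d|}$ of the quadrangulations $\mathfrak d$ with a simple boundary of length $2p$; see \cite[Section 1.1]{CC}.

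Take $s=\lfloor\eps r/4\rfloor$, with $\eps$ given by Lemma \ref{lem:nocut} for a small $\delta$. With probability bounded below, $B(\rho,16r)$ contains an $r$-hot vertex $w$ that satisfies the conclusion of that lemma and $\vol B(w,s/2)\geq cr^4$. By \eqref{eq:mtp} and Lemma \ref{lem:vol}, with probability bounded below $\rho$ itself is within distance $s/2$ of such a vertex. The walks carrying $\lambda$ then have both ends outside $\mathfrak B^\bullet_s$. Cut them at their first boundary vertex on each side of $w$, and keep the pair of endpoints of largest mass.

We obtain a constant $K$ and a set $\mathfrak A$ of hulls with $\P(\mathfrak B_s^\bullet\in\mathfrak A)\geq c$, with the following properties. Each $\mathfrak a\in\mathfrak A$ has $s^2/K\leq p\leq Ks^2$ and $|\mathfrak a|\leq Ks^4$. It has a vertex $w\in B(\rho,s/2)$ and two distinct boundary vertices $u,v$. It carries a measure $\lambda$ of mass at least $e^{-2\sqrt r}$, satisfying \eqref{eq:frostman}, on SAWs from $u$ to $v$ through $w$ with no other boundary vertex. \medskip

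\emph{Step 2: a new exterior.} Put $\beta=\frac1{10}\log(b/a)$. Let $\mathfrak d$ be a quadrangulation with a simple boundary of length $2p$, sampled with probability $12^{-|\mathfrak d|}/Z(p)$. We claim that there is $c_1>0$ such that, for every $\tau\in(0,\frac1{10})$ and all large $s$, with $t=\lfloor\tau s\rfloor$, the following hold together with probability at least $c_1$:
\begin{itemize}
\item[(a)] any two boundary vertices are at distance at most $\beta s/\log a$ in $\mathfrak d$;
\item[(b)] $c_1s^4\leq|\mathfrak d|\leq s^4/c_1$;
\item[(c)] every ball of radius $t/2$ in $\mathfrak d$ has volume at least $c_1\tau^5s^4$.
\end{itemize}
Indeed, with distances divided by $\sqrt{2p}$ and volumes by $18p^2$, the map $\mathfrak d$ converges, together with its measure and boundary curve, to the free Brownian disk \cite[Theorem 1.4]{GM19a}. Almost surely, all balls of radius $\tau\leq1$ in this disk have area at least a random constant times $\tau^5$ \cite[Section 3.2]{GM19b}. It remains to see that its boundary has arbitrarily small diameter with positive probability. The pointed disk has an equivalent law. It is built by grafting a Poisson forest of labelled trees on a Brownian bridge of boundary labels, and the distance to the distinguished point is the label minus the minimal label \cite{BM17}. For any $\eta>0$, with positive probability the bridge stays in $[-\eta,\eta]$ and no tree has a label more than $\eta$ below that of its root. The boundary then has diameter at most $6\eta$. The claim follows.

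Let $\mathbf n$ be the measure that gives mass $12^{-|\mathfrak q|}$ to each finite rooted quadrangulation $\mathfrak q$. Consider the maps $\mathfrak q$ obtained by filling the hole of some $\mathfrak a\in\mathfrak A$ with some $\mathfrak d$ satisfying (a)--(c). Each arises a bounded number of times, since $|\mathfrak q|\leq Cs^4$ and $\mathfrak d$ is one of the holes, of size at least $c_1s^4$, left by the faces that meet $B(\rho,s)$. These maps therefore have $\mathbf n$-mass at least
\[
c\sum_{\mathfrak a\in\mathfrak A}12^{-|\mathfrak a|}Z(p)\geq cs^{-6}.
\]
Re-root them at the edges whose tail $z$ lies in $B(u,t/2)$. The measure $\mathbf n$ is invariant under uniform re-rooting, so by (c) the re-rooted maps have mass at least $c\tau^5s^{-6}$. The constant $c$ does not depend on $\tau$. \medskip

\emph{Step 3: the view from the pinch.} In a re-rooted map we have $d(z,w)\geq s/2-t/2>t$. Remove the truncated hull of radius $t$ around $z$, with $w$ in the role of infinity. What remains is a truncated quadrangulation $\mathfrak s$. We show that it is $\beta s$-rich.

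Let $\sigma$ be a geodesic of $\mathfrak d$ from $v$ to $u$. For each $\gamma$ in the support of $\lambda$, the union $\gamma\cup\sigma$ is a simple cycle. It contains the inner vertex $w$ of $\mathfrak s$, and the vertex $u$, which is not in $\mathfrak s$. Its excursion $\xi$ from $\partial\mathfrak s$ through $w$ therefore has two distinct endpoints. This excursion consists of a subpath $\omega$ of $\gamma$ through $w$, possibly followed by a part of $\sigma$. Since $\omega$ starts at distance $t$ from $z$, we have $|\omega|\geq s/2-3t/2\geq s/4$. By \eqref{eq:frostman}, the sum of $b^{-|\omega|}$ over the distinct paths $\omega$ so obtained is at least $e^{-2\sqrt r}$. As $\xi$ determines $\omega$,
\[
\sum_\xi a^{-|\xi|}\geq a^{-|\sigma|}(b/a)^{s/4}e^{-2\sqrt r}\geq\exp\big(\tfrac32\beta s-2\sqrt r\big).
\]
Fixing the endpoints and the length of $\xi$ costs a factor polynomial in $s$. So $\mathfrak s$ is $\beta s$-rich.

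Let $\chi(p)$ be the Boltzmann probability that a truncated quadrangulation of perimeter $p$ is $\beta s$-rich. Decompose the re-rooted maps into the hull $\mathfrak h$ and its complement $\mathfrak s$. By \eqref{eq:hulllaw} and \eqref{eq:perimeter},
\[
c\tau^5s^{-6}\leq C\sum_p\P(P_t=p)\frac{\Ztr(p)}{\kappa_p}\chi(p)\leq Ct^{-3}\sum_p\pi_t^{\,p}\,\theta(p-1)\chi(p).
\]
The last sum is thus at least $c\tau^8s^{-3}$. Its terms with $p>\tau s^2$ add up to at most $Ce^{-1/\tau}\tau^{-3/2}s^{-3}$, which is less than half of this when $\tau$ is small. We conclude by taking $T=\lceil\sqrt\tau s\rceil$, with $\tau$ so small that $\beta s\geq MT$.
\end{proof}

\subsection{Building one detour}\label{sec:detour}

\begin{definition}
Fix $M>0$ and an integer $A$. For a vertex $v$ of a level, consider the region formed by the trees issued from the $A$ edges on its right, with their triangles and slots. We call $v$ \emph{good} if, for some $h\geq1$, this region contains a bundle from $v$ to $D^h(v)$ such that:
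\begin{itemize}
\item its length is at most $A$ and its gain is at least $Mh$;
\item its paths avoid the ray that bounds the region on the right;
\item apart from their ends, its paths lie strictly between the levels of $v$ and $D^h(v)$.
\end{itemize}
Otherwise $v$ is \emph{bad}. In $\Q_\infty$, the vertices of level $r$ are declared bad if $r\leq A$ or $P_r<A$.
\end{definition}

\begin{proposition}\label{prop:good}
For every $M$, the probability that the top left vertex of the quarter-plane is good tends to $1$ as $A\to\infty$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:rich} with a large constant $M'$, and let $T\geq2$ be one of the integers that it provides. We construct an event $E_T$, depending only on the layers between depths $T$ and $5T$, whose probability is bounded below independently of $T$.

Call an edge rich if it has at most $T^2$ children and an $M'T$-rich slot. Say that depth $k$ \emph{succeeds} if its first rich edge is among its first $T^2$ edges, and the edges before it have at most $3T^2$ children in total. A rich edge has a child and $\theta(0)=2/3$, so an edge conditioned not to be rich has mean offspring at most $3/2$. By Markov's inequality each depth succeeds with probability at least $c/T$, independently of the others. With probability bounded below there is thus a first successful depth $k$ in $[T,2T)$. The bundle in its rich slot joins two vertices $y<y'\leq4T^2$ of depth $k+1$.

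Condition on the layers above depth $k+1$. The lifetimes $\zeta_i$ of the edges $(i,i+1)$ of depth $k+1$ are i.i.d. Let $j$ be the first index with $\zeta_j>T$. The event
\[
j\geq4T^2,\qquad\zeta_y\geq2,\qquad\zeta_j\leq2T
\]
has probability at least a universal constant $c_0$. Call $i\geq y$ a \emph{record} if $\zeta_i\geq\zeta_l$ for all $l\in[y,i]$. The expected number of records of value $h$ is $\P(\zeta=h)/\P(\zeta>h)=2/h$. The values of the records before $j$ therefore have a sum of mean $2T$. We require in addition that this sum be at most $4T/c_0$. This leaves conditional probability at least $c_0/2$, and completes the definition of $E_T$.

On $E_T$ we go from the top left vertex to the leftmost vertex of depth $5T$ in four stages.
\begin{enumerate}
\item Descend the leftmost ray until it merges with the ray from $y$, at most $T$ steps below depth $k+1$. Then climb the ray from $y$ up to $y$.
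\item Go from $y$ to $y'$ along any path of the bundle in the rich slot.
\item Go from $y'$ to $j+1$ as follows. Cross each record edge $(i,i+1)$ by the path $i,D(i),i+1$. Cross each maximal run of other edges by descending the ray from its left end until it merges with the ray from its right end, and climbing the latter. From $j+1$ descend $\zeta_j$ steps, which leads to the leftmost ray. Erase the loops of this stage.
\item Descend the leftmost ray to depth $5T$.
\end{enumerate}
Apart from its last vertex, stage 3 stays strictly to the right of the ray from $y$. For a record edge this follows from $\zeta_y\geq2$. For a run, it holds because all its lifetimes are strictly smaller than the preceding record. For the final descent it follows from the definition of $\zeta_j$. The last vertex lies more than $T$ steps below depth $k+1$, hence below stage 1. The inner vertices of the slot are used in no other stage; the only one that lies on a level is the right end of the rich edge, which is not on the leftmost ray. All the paths obtained are thus self-avoiding.

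Stages 1, 3 and 4 have total length at most $C_0T$, with $C_0$ universal. Our bundle has gain at least $(M'-C_0\log a)T$, which is at least $5MT$ for a suitable $M'$.

Finally, choose admissible values $T_1,T_2,\dots$ with $T_{i+1}>5T_i$. The events $E_{T_i}$ are independent, so almost surely one of them occurs. The top left vertex is then good for all large $A$.
\end{proof}

Detours are chained along a ray by the following \emph{greedy descent}. From a good vertex $v$, use its bundle to reach $D^h(v)$. From a bad vertex, take the single edge to $D(v)$. The pieces occupy disjoint ranges of levels, so they concatenate into a bundle. Between two junctions of the descent,
\begin{equation}\label{eq:greedy}
\text{gain}\ \geq\ M\cdot\#\{\text{good vertices}\}-\log a\cdot\#\{\text{bad vertices}\},
\end{equation}
where we count all vertices of the ray from the upper junction, included, to the lower one, excluded.

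Goodness depends on $A$ layers only. Hence, if the top left vertex of the quarter-plane is bad with probability at most $\eta/2$, Hoeffding's inequality in each residue class modulo $A$ gives
\begin{equation}\label{eq:ld}
\P(\text{more than $\eta h$ of the first $h$ vertices of the leftmost ray are bad})\leq Ce^{-ch}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:limit}}

Take $M=1$, then $\eta$ such that $2\eta(1+\log a)\leq1$, and then $A$ such that \eqref{eq:ld} holds. A forest of law $\GW_q$ consists of the first $q$ trees of a quarter-plane. At depths where it has at least $A$ edges, its leftmost vertex is good in the forest if and only if it is good in the quarter-plane. Apply \eqref{eq:transfer} to $\Ann(r-A,2r)$, and recall that $A\leq P_r\leq r^3$ for large $r$. Almost surely, for all large $r$, at most $\eta r$ of the vertices $v_{r+1},\dots,v_{2r}$ of the infinite geodesic are bad. So for every $k$, at most $2\eta k+C$ of $v_1,\dots,v_k$ are bad, where $C$ is now random and finite.

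Run the greedy descent from $v_n$ to $\rho$ and reverse it. We get a bundle of length at least $n$. By \eqref{eq:greedy}, its part between $\rho$ and any junction has gain at least $-C$. Consecutive junctions are at most $A$ steps apart, so one of them is reached after a number of steps in $[n-A,n]$. Truncating the paths after $n$ steps gives $c_n\geq e^{-C}a^{n-A}$. Since $a<\mu$ was arbitrary, the theorem follows. \qed

\subsection{Lemma \ref{lem:annuli}: decoupling the annuli}\label{sec:decoupling}

\begin{proof}[Proof of Lemma \ref{lem:annuli}]
Let $Y_h$ be the size of generation $h$. By \eqref{eq:forest},
\[
\P(P_{r+h}=q\mid P_r=p)=\frac{\varphi(q)}{\varphi(p)}\GW_q(Y_h=p).
\]
These probabilities sum to one, and $\GW_q(Y_h=p)\geq q\pi_h^{q-1}\GW_1(Y_h=p)$. Therefore $\GW_1(Y_h=p)\leq Cp^{-1/2}h^{-3}$. By exchangeability of the trees,
\[
\GW_q(Y_h=p)=\frac qp\sum_{k\leq p}k\,\GW_1(Y_h=k)\,\GW_{q-1}(Y_h=p-k)\leq\frac{Cq}{h^3\sqrt p}\,\GW_{q-1}(Y_h\leq p).
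\]
Under $\GW_1$ the mean of $\pi_h^{Y_h}$ is $\pi_{2h}$, and $\pi_h^{-1}\leq e^{2/h^2}$. Markov's inequality now gives
\begin{equation}\label{eq:kernel}
\P(P_{r+h}=q\mid P_r=p)\leq Ce^{2p/h^2}\,h^{-3}\sqrt q\,\pi_{2h}^{\,q}.
\end{equation}

Splitting the product into six, we may keep only radii of the form $r=2s_j$ with $s_{j+1}=64s_j$. Let $\mathcal F_j$ be generated by $H_{s_j}$, and put $W_j=P_{s_j}/s_j^2$. The variable $X_{2s_j}$ is $\mathcal F_{j+1}$-measurable. Compare \eqref{eq:kernel}, for $r=h=s_j$, with \eqref{eq:perimeter}. It shows that the law of $\Ann(2s_j,s_{j+1})$ given $\mathcal F_j$ has density at most $Ce^{2W_j}$ with respect to its unconditional law. Next take $h=63s_j$ and use $\pi_{2h}\leq e^{-1/(6h^2)}$. This gives $\E[e^{W_{j+1}/10}\mid\mathcal F_j]\leq Ce^{W_j/1000}$.

Fix an exponent $k$. For large $R$, all the radii involved satisfy $\E[X_r^{80k}]\leq2$. By the inequalities of Cauchy--Schwarz and Jensen,
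\[
\E\big[X_{2s_j}^k\,e^{W_{j+1}/20}\mid\mathcal F_j\big]\leq(2Ce^{2W_j})^{1/80}(Ce^{W_j/1000})^{1/2}\leq C_1e^{W_j/20},
\]
where $C_1$ does not depend on $k$. Also $\E[e^{W_j/20}]\leq C$ by \eqref{eq:perimeter}. Iterating, we find $\E[\prod_jX_{2s_j}^k]\leq R^{C_2}$ with $C_2$ independent of $k$. Since $k$ is arbitrary, Markov's inequality proves the lemma.
\end{proof}

\section{The dense phase}

\subsection{Merging cycles}

Call a connected set of vertices \emph{$\ell$-anchored} if it meets the infinite component of $\Q_\infty\setminus S$ for every set $S$ of fewer than $\ell$ vertices.

\begin{lemma}\label{lem:menger}
Let $\sigma$ be a path joining two $\ell$-anchored sets $U$ and $U'$. Then $U$ and $U'$ are joined by $\ell$ vertex-disjoint paths that stay within distance $2\ell$ of $\sigma$.
\end{lemma}

\begin{proof}
By Menger's theorem it suffices to find one such path avoiding a given set $S$ with $\#S<\ell$. Split $S$ into clusters by linking vertices that share a face, and let $S'$ be the union of the clusters that meet $\sigma$. Let $I$ be the infinite component of $\Q_\infty\setminus S'$, seen as a plane graph. Each vertex outside $I$ lies in a face of $I$, which we call a lake.

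The boundary of a lake is connected. Each of its vertices shares a face of $\Q_\infty$ with a vertex of $S'$, so it is not in $S$ and is within distance $2\ell$ of $\sigma$. The vertices of $\sigma$ in $I$ are not in $S$ either. Replace each passage of $\sigma$ through a lake by a path along the boundary of that lake. If $\sigma$ starts in a lake, then $U$ meets its boundary, because $U$ is connected and meets $I$, and we start from there. The same applies to $U'$.
\end{proof}

Put $\ell=\lceil R^{1/20}\rceil$. Call a set \emph{large} if its diameter for $d$ is at least $R^{4/5}$. Let $\mathcal G_R$ be the event that \eqref{eq:regvol} holds with $n=R$ and $\eps=10^{-4}$, and that every large connected subset of $B(\rho,2R)$ is $\ell$-anchored.

\begin{lemma}\label{lem:anchor}
For large $R$ we have $\P(\mathcal G_R)\geq1-R^{-1/3}$.
\end{lemma}

\begin{proof}
Le Gall and Leh\'ericy \cite[Theorem 1]{LGL19} proved that, for each $\delta<2$, the ball of radius $r$ around $\rho$ is separated from infinity by a cycle of length at most $\eps r$ with probability at most $C_\delta\eps^\delta$.

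Suppose that a set $S$ with $\#S<\ell$ cuts a large connected set $U\subset B(\rho,2R)$ from infinity. Some $y\in U$ is at distance at least $r=R^{4/5}/(3\ell)\asymp R^{3/4}$ from $S$. A minimal subset of $S$ separating $y$ from infinity lies on a simple closed curve around $y$ that otherwise runs inside faces. Pushing the curve onto the boundaries of these faces, we find a cycle of length at most $2\ell$ that surrounds $y$ and stays within distance $1$ of $S$. For every $y'\in B(y,r/8)$, it separates the ball of radius $r/4$ around $y'$ from infinity.

By \eqref{eq:mtp} and H\"older's inequality, the set of vertices of $B(\rho,3R)$ with this last property has expected volume at most $R^{4+o(1)}(\ell/r)^2=R^{2.6+o(1)}$. Under \eqref{eq:regvol}, however, $\vol B(y,r/8)\geq R^{2.99}$. We conclude by Markov's inequality.
\end{proof}

Call $W\subset B(\rho,R)$ \emph{admissible} if any two of its vertices are joined inside $W$ by a path of length at most $2R$. Let $W^+$ be the set of vertices within distance $2\ell$ of $W$.

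\begin{lemma}[Merging]\label{lem:merge}
Assume that $R$ is large and that $\mathcal G_R$ holds. Let $\Gamma_1,\dots,\Gamma_k$, with $k\leq R^{1/200}$, be vertex-disjoint large cycles in $B(\rho,R)$ that all meet an admissible set $W$. Then there is a cycle in $W^+\cup\bigcup_i\Gamma_i$ that meets every $\Gamma_i$ and whose edge set differs from that of $\bigcup_i\Gamma_i$ in at most
\[
\Delta=R^{-1/200}\sum_i|\Gamma_i|+R^{3/2}
\]
edges. If $\Gamma_k$ is a large SAW instead of a cycle, the same holds with a SAW having the endpoints of $\Gamma_k$.
\end{lemma}

\begin{proof}
On each $\Gamma_i$ mark one vertex of $W$ and two vertices at distance at least $R^{4/5}$. We reduce the number of objects one at a time without deleting any marked vertex. The current objects thus always meet $W$, and they are large, hence $\ell$-anchored.

Let $N=\lceil R^{1/100}\rceil$. Partition the vertices of each current object $\Gamma$ into at most $2N$ arcs, each spanning at most $|\Gamma|/N$ edges and having marks only at its ends. Pick a current cycle $\Gamma$, and join it to another object by a path of length at most $2R$ in $W$. Lemma \ref{lem:menger} provides $\ell$ disjoint paths in $W^+$, of total length at most $R^{1.21}$ by \eqref{eq:regvol}. Trim each of them so that it goes from $\Gamma$ to some other object and meets no object in between.

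Since $\ell>4N^2k$, two of these paths start in the same arc of $\Gamma$ and end in the same arc of the same object $\Gamma'$. Add these two paths, and delete the two subarcs between their endpoints. This merges $\Gamma$ and $\Gamma'$. It adds at most $R^{1.21}$ edges and deletes at most $(|\Gamma|+|\Gamma'|)/N$. Summing over the $k-1$ steps gives the bound.
\end{proof}

On $\mathcal G_R$ the ball $B(\rho,2R)$ has fewer than $R^5$ edges. So a given output of Lemma \ref{lem:merge} comes from at most $R^{5\Delta}$ edge sets $\bigcup_i\Gamma_i$. For fixed $x>0$ and a finite set of vertices $U$, put
\[
F(U)=\log\Big(1+\sum_{\text{cycles }\Gamma\subset U}x^{|\Gamma|}\Big)\leq\log(1+x)\vol U .
\]

\begin{cor}\label{cor:super}
Assume that $R$ is large and that $\mathcal G_R$ holds. Let $U_1,\dots,U_k$ be disjoint subsets of an admissible set $W$, with $F(U_i)\geq R^{3.996}$. Then
\[
F(W^+)\geq\sum_iF(U_i)-R^{3.996}.
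\]
\end{cor}

\begin{proof}
The bound on $F$ and \eqref{eq:regvol} give $k\leq R^{1/200}$. The cycles of $B(\rho,R)$ that are not large have total weight at most $\exp(R^{3.3})$. So the large cycles of $U_i$ have total weight at least $e^{F(U_i)}/2$. Choose one in each $U_i$ and merge them. Their union determines the chosen cycles, and $\Delta\leq2R^{3.9951}$. The total weight is thus divided by at most $R^{6\Delta}$, with $\Delta$ replaced by this bound.
\end{proof}

\subsection{Long cycles}\label{sec:long}

Call $\alpha\geq2$ \emph{attainable} if the following holds for every $a\in(1,\mu)$, every $\eps>0$ and all large $r$. With probability at least $r^{-\eps}$, the ball $B(\rho,r)$ contains a bundle of cycles with nonnegative gain and length at least $r^{\alpha-\eps}$, all of diameter at least $r^{9/10}$.

\begin{proposition}\label{prop:attain}
Every $\alpha\in[2,4)$ is attainable.
\end{proposition}

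\begin{proof}
\emph{Step 1: the exponent $2$.} Take $M=20\log a$, then $A$ such that \eqref{eq:ld} holds with $\eta=1/10$, and then a large constant $h$. Call a tree \emph{tall} if $\zeta>h$. A sequence of Galton--Watson trees splits into i.i.d.\ \emph{units}, each made of a run of trees that are not tall, followed by a tall one.

Consider a unit with top vertices $i_0,\dots,i+1$, where the tall tree is issued from $(i,i+1)$. Let $m\leq h$ be the largest lifetime in the run, with $m=1$ if the run is empty. We cross the unit by descending $m$ steps from $i_0$, climbing the ray from $i$ up to $D(i)$, and stepping to $i+1$. This path has gain at least $-2h\log a$.

Call the tall tree \emph{fine} if, for at least $h/4$ depths in $[1,h/2-A]$, it has at least $A$ edges at that depth and its leftmost vertex there is good. A generation with fewer than $A$ edges is the last one with probability at least $\theta(0)^A$. Together with \eqref{eq:ld}, this shows that a tree is tall but not fine with probability at most $Ce^{-ch}$. On the other hand $\P(\zeta>h)\asymp h^{-2}$, and $\P(m\geq h/2)\to3/4$ as $h\to\infty$. For large $h$, with probability at least $1/2$, we thus have $m\geq h/2$ and a fine tall tree.

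In that case, run the greedy descent from $D(i)$ until it passes depth $h/2-A$, and use its reversal in place of the corresponding part of the climb. The crossing becomes a bundle of gain at least $Mh/4-2h\log a$. So the gains of the units dominate bounded i.i.d.\ variables of positive mean. Each crossing stays in its unit and meets the ray from $i+1$ only at its last vertex.

Under $\GW_q$, outside an event of probability $Ce^{-cq}$, there are at least $cq$ complete units and their total gain is nonnegative. Apply \eqref{eq:transfer} to $\Ann(r-h,r)$, with a cyclic shift that ends with a tall tree. With probability tending to $1$, the crossings form a bundle of cycles in $B(\rho,r+A)$ with nonnegative gain and length at least $cP_r\succeq r^2$. These cycles surround $\rho$ and meet level $r$. By Lemma \ref{lem:nocut}, with probability tending to $1$ they all have diameter at least $r^{0.95}$. Hence $2$ is attainable. \medskip

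\emph{Step 2: improving the exponent.} Suppose that $\alpha$ is attainable, and let $\eta=1/1000$. We show that $(1-\eta)\alpha+4\eta$ is attainable. The proposition follows by iteration.

Take $a<a'<\mu$, a small $\eps$, and $r=R^{1-\eta}$. Let $E$ be the event in the definition of attainability for $\alpha,a',\eps,r$. By \eqref{eq:mtp} and Lemma \ref{lem:vol}, $N_E(R/4)$ has mean at least $R^{4-2\eps}$ and second moment at most $CR^8$. By the Paley--Zygmund inequality, $N_E(R/4)\geq R^{4-2\eps}/2$ with probability at least $cR^{-4\eps}$. This lower bound survives if we also require $\mathcal G_R$ and \eqref{eq:regvol} with exponent $\eps$.

We can then find $k=\lfloor R^{4\eta-4\eps}\rfloor$ vertices of $B(\rho,R/4)$ at which $E$ holds, at mutual distances larger than $3r$. Their bundles lie in disjoint balls, consist of large cycles, and have total length $L\geq kr^{\alpha-\eps}$. Choose a cycle in each bundle, in one of at least $(a')^L$ ways, and apply Lemma \ref{lem:merge} with $W=B(\rho,R/2)$. Since $\alpha\geq2$, we have $\Delta\log R=o(L)$. We obtain at least $(a')^Le^{-o(L)}$ cycles in $B(\rho,R)$, with lengths $(1+o(1))L$ and diameters at least $r\geq R^{9/10}$. Those with the most frequent length form a bundle whose gain at rate $a$ is nonnegative.
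\end{proof}

\subsection{Positive density}\label{sec:density}

Fix $x>1/\mu$. Proposition \ref{prop:attain} gives a density $r^{-o(1)}$ at scale $r$, while merging loses only a density $r^{-c}$. We now iterate the merging along partitions of the whole map.

\begin{proposition}\label{prop:density}
For every $\eps\in(0,1]$, the minimum of $F(B(v,\eps R))$ over the vertices $v$ such that $B(v,\eps R)\subset B(\rho,R)$ is $\succeq R^4$.
\end{proposition}

\begin{proof}
\emph{Step 1: the partitions.} Let $\eta=10^{-4}$, $r_0=2$ and $r_{j+1}=r_j^{1+\eta}$. For each $j$, give the oriented edges $e$ independent exponential marks $\xi_e$ of mean $r_j$. Following \cite{MPX13}, assign each vertex $v$ to the edge that maximises the score $\xi_e-d(v,e)$, where the distance is taken to the tail of $e$. This partitions the vertices into \emph{$j$-cells}. Let $U_j$ be the $j$-cell of $\rho$. The \emph{$j$-margin} of $v$ is the difference between its two best scores. We use three facts.
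\begin{itemize}
\item Given $\Q_\infty$, the $j$-margin of $\rho$ is at most $t$ with probability at most $t/r_j$, by the lack of memory of the exponential law.
\item If $v$ has margin larger than $2t$, then $B(v,t)$ lies in its cell. The margin does not decrease along a geodesic from $v$ to the winning edge.
\item For each $\delta>0$, w.o.p.\ in $r_j$, the cell $U_j$ is within distance $r_j^{1+\delta}$ of its winning edge $e$. Indeed $d(v,e)\leq\xi_e$ for all $v\in U_j$, and a union bound over $e$ applies by Lemma \ref{lem:vol}.
\end{itemize}
Call a $j$-cell \emph{standard} if it is within distance $r_j^{1+\eta/2}$ of its winning edge and has volume at least $r_j^{3.999}$. By these facts and \eqref{eq:regvol}, $U_j$ is standard with probability at least $1-r_j^{-c}$ for large $j$.

Put $f_j=F(U_j)/\vol U_j\in[0,\log(1+x)]$. Given $\Q_\infty$, the cell $U_j$ contains $B(\rho,r_j/4)$ with probability at least $1/2$. A bundle of cycles of length $L$ and nonnegative gain has total weight at least $(ax)^L$. Choosing $a>1/x$ in Proposition \ref{prop:attain}, we get
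\begin{equation}\label{eq:seed}
\E[f_j]\geq r_j^{-o(1)}.
\end{equation}

\emph{Step 2: from one scale to the next.} For a function $\psi$ of the rooted marked map, let $\mathsf A_j\psi$ be its average over the re-rootings at the oriented edges with tail in $U_j$. By mass transport, $\mathsf A_j$ preserves means and is a contraction in $L^1$ and $L^2$. We claim that, for large $j$,
\begin{equation}\label{eq:step}
\E\big[(\mathsf A_{j+1}f_j-f_{j+1})^+\big]\leq r_j^{-c}.
\end{equation}
Take $R=r_{j+2}$. We may assume that $\mathcal G_R$ holds and that $U_{j+1}$ is standard. The set $W$ of vertices of $U_{j+1}$ with $(j+1)$-margin larger than $4\ell$ is admissible, and $W^+\subset U_{j+1}$.

Call a vertex \emph{lost} if its $j$-cell is not standard, or if its $(j+1)$-margin is at most $4\ell+4r_j^{1+\eta/2}$. The origin is lost with probability at most $r_j^{-c}$. By mass transport, this also bounds the expected proportion of lost volume in $U_{j+1}$. The $j$-cell $U$ of any other vertex of $U_{j+1}$ is contained in $W$. It satisfies either $F(U)\leq r_j^{-0.001}\vol U$ or $F(U)\geq r_j^{3.998}\geq R^{3.996}$. Apply Corollary \ref{cor:super} to the cells of the second kind. Since $R^{3.996}\leq r_j^{-0.001}\vol U_{j+1}$, we obtain \eqref{eq:step}.

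By \eqref{eq:step}, $\E[f_j]$ converges to a limit $f\geq\E[f_j]-\sum_{i\geq j}r_i^{-c}$ for all large $j$. By \eqref{eq:seed}, $f>0$. \medskip

\emph{Step 3: concentration.} For $i<J$, the averages $\mathsf A_J\mathsf A_i\psi$ and $\mathsf A_J\psi$ differ only through the $i$-cells that meet $U_J$ without being contained in it. So for large $i$,
\[
\|\mathsf A_J\mathsf A_i\psi-\mathsf A_J\psi\|_1\leq2\|\psi\|_\infty\P(U_i\not\subset U_J)\leq\|\psi\|_\infty r_i^{-c}.
\]
Apply $\mathsf A_J$ in \eqref{eq:step} for the indices $j,\dots,J-1$ and add up. Since $\mathsf A_Jf_J=f_J$,
\[
\E\big[(\mathsf A_Jf_j-f_J)^+\big]\leq C\sum_{i\geq j}r_i^{-c}.
\]
Moreover $\mathsf A_J\psi\to\E[\psi]$ in $L^2$ as $J\to\infty$, by the usual proof of the mean ergodic theorem. Indeed, let $\Theta$ either reverse the root edge or turn it by one step around the origin. If $\psi=\chi-\chi\circ\Theta$ with $\chi$ bounded, then $|\mathsf A_J\psi|$ is at most $2\|\chi\|_\infty$ times the proportion of edges leaving $U_J$, which tends to $0$ in probability. Such functions span a dense subspace of the centred functions, because the UIPQ is ergodic (see \cite[Section 1.5]{CC}) and remains so with i.i.d.\ marks. Letting $J$ and then $j$ tend to infinity, we get $\P(f_J\geq f/2)\to1$. \medskip

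\emph{Step 4: balls.} Choose $j$ such that $r_{j+1}\leq R<r_{j+2}$. Consider the standard $j$-cells $U$ with $F(U)\geq\frac f2\vol U$. They have diameter $o(R)$ and satisfy $F(U)\geq R^{3.996}$. By Step 3 and \eqref{eq:mtp}, they cover $B(\rho,R)$ up to a set whose volume is $o(R^4)$ in probability. Apply Corollary \ref{cor:super} to those that meet $B(v,\eps R/3)$, with $W=B(v,\eps R/2)$. Uniformly in $v$,
\[
F(B(v,\eps R))\geq\tfrac f2\vol B(v,\eps R/3)-o(R^4).
\]
Lemma \ref{lem:vol} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

Let $Z_R\geq1$ be the total weight of the SAWs from $\rho$ in $B(\rho,R)$. If $x<1/\mu$, then $\sum_nc_nx^n<\infty$ almost surely, and tightness follows.

Let $x>1/\mu$. Given a cycle in $B(\rho,R)$, follow a geodesic from $\rho$ to a nearest vertex of the cycle, then go around the cycle and omit its last edge. This produces a SAW and changes the length by at most $R+1$. The cycle is determined by this SAW and the omitted edge. By Proposition \ref{prop:density},
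\begin{equation}\label{eq:free}
\log Z_R\succeq R^4 .
\end{equation}
Since $\mu<5$, the walks of length at most $\delta R^4$ have total weight at most $C(1+5x)^{\delta R^4}$, with $C$ random and finite. Thus $|\gamma_R|\succeq R^4$. The matching upper bound is $|\gamma_R|\leq\#B(\rho,R)$.

Now fix $\eps>0$. Suppose that some vertex of $B(\rho,R)$ is at distance more than $4\eps R$ from $\gamma_R$. Moving it by $\lceil2\eps R\rceil$ steps towards $\rho$, we find a ball $B(v,\eps R)\subset W:=B(\rho,(1-\eps)R)$ that $\gamma_R$ avoids. With probability tending to $1$, the walk $\gamma_R$ is large, $\mathcal G_R$ holds, and every such ball has $F(B(v,\eps R))\geq R^{3.999}$.

Fix $v$. By Lemma \ref{lem:merge}, any large walk from $\rho$ that avoids $B(v,\eps R)$ can be merged with any large cycle in that ball. The result is a SAW from $\rho$ in $B(\rho,R)$. Counting preimages as in Corollary \ref{cor:super}, we see that the large walks avoiding $B(v,\eps R)$ have total weight at most
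\[
Z_R\exp\big(R^{3.996}-F(B(v,\eps R))\big).
\]
A union bound over the at most $R^5$ choices of $v$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:finite}}

Open the root edge of a quadrangulation with $n$ faces into a boundary of length two. With probability $12^{-n}$, the root edge of $\Q_\infty$ belongs to a cycle of length two that encloses this map on its left. For fixed $n$ these events are disjoint, and there are $\asymp12^nn^{-5/2}$ of them. Hence the probability that more than $a^m$ SAWs of length $m$ start at the origin of $\Q_n$ is at most $Cn^{5/2}\P(c_m>a^m)$. If $x<1/\mu$, choose $a\in(\mu,1/x)$. By Theorem \ref{thm:limit} and a union bound, the total weight of the SAWs of $\Q_n$ of length at least $n^\eps$ tends to $0$ in probability. The partition function is at least $1$, so the first claim follows.

Let $x>1/\mu$. By \cite{CLG14}, for each $\delta>0$ there is $\eps>0$ such that, for large $n$, the balls of radius $\eps n^{1/4}$ in $\Q_n$ and $\Q_\infty$ can be coupled to agree with probability at least $1-\delta$. By \eqref{eq:free}, the logarithm of the partition function of $\Q_n$ is $\succeq n$. A SAW is determined by its starting point and its edge set. Those of length at most $\delta'n$ therefore have total weight at most $(n+2)\sum_{m\leq\delta'n}\binom{2n}mx^m$, whose exponential rate vanishes as $\delta'\to0$. Hence $|\gamma|\approx n$. \qed

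\section{Open problems}

Below the threshold, Theorem \ref{thm:limit} shows that the total weight of the walks from $\rho$ to $v$ decays exponentially in $d(\rho,v)$. In view of the results on first-passage percolation \cite{CLG19,Leh22}, we expect a more precise statement.

\begin{conj}
For $x<1/\mu$, the SAW with fugacity $x$ between two uniform vertices of $\Q_n$ converges, after rescaling, to a geodesic of the Brownian map.
\end{conj}

Our arguments use the room between two rates $a<b<\mu$, and give no information at the threshold itself.

\begin{open}
Is the transition continuous, in the sense that $R^{-4}|\gamma_R|\to0$ for $x=1/\mu$? Is the uniform SAW of length $n$ on a fixed sample of $\Q_\infty$ sub-ballistic?
\end{open}

On Euclidean lattices the supercritical walk is conjectured to converge to $\mathrm{SLE}_8$; see \cite{DKY14}.

\begin{open}
For $x>1/\mu$, does the quenched walk converge to a space-filling $\mathrm{SLE}_8$ that is independent of the limiting Brownian surface?
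\end{open}

\begin{thebibliography}{99}\small
\bibitem{BM17} J. Bettinelli and G. Miermont, \emph{Compact Brownian surfaces I. Brownian disks}, Probab. Theory Related Fields 167 (2017).
\bibitem{CC} A. Caraceni and N. Curien, \emph{Self-avoiding walks on the UIPQ}, arXiv:1609.00245.
\bibitem{CD06} P. Chassaing and B. Durhuus, \emph{Local limit of labeled trees and expected volume growth in a random quadrangulation}, Ann. Probab. 34 (2006).
\bibitem{CS16} Y. Chino and A. Sakai, \emph{The quenched critical point for self-avoiding walk on random conductors}, J. Stat. Phys. 163 (2016).
\bibitem{CLG14} N. Curien and J.-F. Le Gall, \emph{The Brownian plane}, J. Theoret. Probab. 27 (2014).
\bibitem{CLG17} N. Curien and J.-F. Le Gall, \emph{Scaling limits for the peeling process on random maps}, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017).
\bibitem{CLG19} N. Curien and J.-F. Le Gall, \emph{First-passage percolation and local modifications of distances in random triangulations}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
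\bibitem{DKY14} H. Duminil-Copin, G. Kozma and A. Yadin, \emph{Supercritical self-avoiding walks are space-filling}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014).
\bibitem{DK88} B. Duplantier and I. Kostov, \emph{Conformal spectra of polymers on a random surface}, Phys. Rev. Lett. 61 (1988).
\bibitem{GM19a} E. Gwynne and J. Miller, \emph{Convergence of the free Boltzmann quadrangulation with simple boundary to the Brownian disk}, Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019).
\bibitem{GM19b} E. Gwynne and J. Miller, \emph{Metric gluing of Brownian and $\sqrt{8/3}$-Liouville quantum gravity surfaces}, Ann. Probab. 47 (2019).
\bibitem{GM20} E. Gwynne and J. Miller, \emph{Local metrics of the Gaussian free field}, Ann. Inst. Fourier 70 (2020).
\bibitem{GM21} E. Gwynne and J. Miller, \emph{Convergence of the self-avoiding walk on random quadrangulations to $\mathrm{SLE}_{8/3}$ on $\sqrt{8/3}$-Liouville quantum gravity}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
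\bibitem{Ham57} J. M. Hammersley, \emph{Percolation processes II. The connective constant}, Proc. Cambridge Philos. Soc. 53 (1957).
\bibitem{Ham61} J. M. Hammersley, \emph{The number of polygons on a lattice}, Proc. Cambridge Philos. Soc. 57 (1961).
\bibitem{HW62} J. M. Hammersley and D. J. A. Welsh, \emph{Further results on the rate of convergence to the connective constant of the hypercubical lattice}, Quart. J. Math. 13 (1962).
\bibitem{Kri05} M. Krikun, \emph{Local structure of random quadrangulations}, arXiv:math/0512304.
\bibitem{Lac14} H. Lacoin, \emph{Non-coincidence of quenched and annealed connective constants on the supercritical planar percolation cluster}, Probab. Theory Related Fields 159 (2014).
\bibitem{LGL19} J.-F. Le Gall and T. Leh\'ericy, \emph{Separating cycles and isoperimetric inequalities in the uniform infinite planar quadrangulation}, Ann. Probab. 47 (2019).
\bibitem{LGM10} J.-F. Le Gall and L. M\'enard, \emph{Scaling limits for the uniform infinite quadrangulation}, Illinois J. Math. 54 (2010).
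\bibitem{LGMi12} J.-F. Le Gall and G. Miermont, \emph{Scaling limits of random trees and planar maps}, Clay Math. Proc. 15 (2012).
\bibitem{Leh22} T. Leh\'ericy, \emph{First-passage percolation in random planar maps and Tutte's bijection}, Electron. J. Probab. 27 (2022).
\bibitem{Lyo90} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. 18 (1990).
\bibitem{Men10} L. M\'enard, \emph{The two uniform infinite quadrangulations of the plane have the same law}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010).
\bibitem{MPX13} G. L. Miller, R. Peng and S. C. Xu, \emph{Parallel graph decompositions using random shifts}, Proc. 25th ACM Symposium on Parallelism in Algorithms and Architectures (2013).
\bibitem{Ste89} J. M. Steele, \emph{Kingman's subadditive ergodic theorem}, Ann. Inst. Henri Poincar\'e Probab. Stat. 25 (1989).
\end{thebibliography}

\end{document}
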